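\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dP}{\operatorname{d}_P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Non-uniqueness for the ionic VPFP system]{Non-uniqueness of entropy solutions with smooth data for the ionic Vlasov--Poisson--Fokker--Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ionic Vlasov--Poisson equation on the three-dimensional torus, coupled with the nonlinear Fokker--Planck or local alignment operator whose hydrodynamic limit is the ionic Euler--Poisson system. We show that its global entropy solutions are not unique. For every temperature $\kappa\ge0$ and every relaxation time, we construct a smooth, rapidly decreasing initial datum with two bounded entropy solutions, which separate instantly. The datum may be positive except at one point in space, and such data are dense in the energy space. The result also holds without the electric field, and it gives non-uniqueness in law for the associated conditional McKean--Vlasov equation. The proof uses an infinite chain of particle packets, each of which deflects the next one unless it has itself been deflected.
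\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the uniqueness of solutions to the ionic Vlasov--Poisson--Fokker--Planck (VPFP) system
\begin{equation}\label{main}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\dfrac1\tau\Big(\kappa\Delta_vf-\nabla_v\cdot\big((u-v)f\big)\Big),\\[4pt]
E=-\lambda\nabla\Phi,\qquad-\Delta\Phi=\rho-e^\Phi,
\end{cases}
\end{equation}
for $t>0$, $x\in\T^3=\R^3/\Z^3$ and $v\in\R^3$. Here $f\ge0$ is the distribution of the ions, $e^\Phi$ is the density of the massless electrons, and
\[
\rho=\int f\dd v,\qquad \rho u=\int vf\dd v,\qquad u=0\ \text{ where }\rho=0 .
\]
The parameters are the temperature $\kappa\ge0$, the relaxation time $\tau>0$ and the coupling constant $\lambda\ge0$. The plasma model is the case $\lambda=1$. For $\lambda=0$ one obtains the kinetic equation with strong local alignment, which is a basic model for the isothermal Euler equations \cite{BV,KMT15} and, when $\kappa=0$, for the pressureless ones \cite{KV}.

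Choi, Koo and Song \cite{CKS} constructed global entropy solutions of \eqref{main}. They also proved that, for well-prepared data, these solutions converge as $\tau\to0$ to the smooth solution of the ionic Euler--Poisson system. Their existence proof, like that of Karper, Mellet and Trivisa \cite{KMT13} for flocking models, is by compactness. It leaves open whether the initial datum determines the solution. One might expect that it does for smooth data, at least when $\kappa>0$ and the equation is hypoelliptic. The purpose of this paper is to show that it does not.

\subsection{The kinetic model and related notions}

The free energy and the dissipation density of \eqref{main} are
\[
\mathcal E[f]=\iint\Big(\frac{|v|^2}2f+\kappa f\log f\Big)\dd x\dd v+\lambda\int\Big(\frac{|\nabla\Phi|^2}2+(\Phi-1)e^\Phi+1\Big)\dd x,
\qquad
\mathcal D[f]=\frac{|\kappa\nabla_vf+(v-u)f|^2}f .
\]
We use the class of solutions of \cite{CKS}. An \emph{entropy solution} with datum $f_0$ is a distributional solution $f\ge0$ on $[0,\infty)$, weakly continuous in time and with $f(0)=f_0$, which has the following two properties. First, for every $T>0$,
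\[
(1+|v|^2+\kappa|\log f|)f\in L^\infty(0,\infty;L^1),\qquad f\in L^\infty(0,T;L^\infty),\qquad \kappa\nabla_vf\in L^2(0,T;L^2).
\]
Second,
\begin{equation}\label{KEI}
\mathcal E[f(t)]+\frac1\tau\int_0^t\iint\mathcal D[f]\dd x\dd v\dd s\le\mathcal E[f_0]\qquad\text{for a.e. }t>0 .
\end{equation}
We write $\mathcal S$ for the space of smooth functions on $\T^3\times\R^3$ whose derivatives all decay rapidly in $v$, with its usual topology. For $x\in\T^3$, $|x|$ denotes the distance to the origin.

\subsection{Main result: non-uniqueness of entropy solutions}

\begin{theorem}\label{thm}
Let $\kappa\ge0$, $\lambda\ge0$ and $\tau>0$. Let $F\in\mathcal S$ satisfy
\begin{equation}\label{F}
0\le F(x,v)\le C_F\,e^{-1/|x|-c_F|v|}
\end{equation}
for some $C_F,c_F>0$. Then every neighbourhood of $F$ in $\mathcal S$ contains a function $f_0\ge F$ for which \eqref{main} has two global entropy solutions $f^+$ and $f^-$, with $f^+(t)\ne f^-(t)$ along a sequence of times tending to zero.

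If $F=0$ and $\eta>0$, one can also arrange that $\|f^+(t)-f^-(t)\|_{L^1}\ge(2-\eta)\|f_0\|_{L^1}$ at some time $t$.
\end{theorem}

For example, $F$ may be a local Maxwellian whose density is positive on $\T^3\setminus\{0\}$. One point of vacuum is therefore enough.

\begin{corollary}\label{cor}
\textup{(i)} For every $p<\infty$, the data in $\mathcal S$ that have more than one entropy solution are dense among the nonnegative functions in $L^1((1+|v|^2)\dd x\dd v)\cap L^p$.

\textup{(ii)} For every $\kappa\ge0$ there is a probability density in $\mathcal S$ such that the equation
\begin{equation}\label{SDE}
\dd X_t=V_t\dd t,\qquad \dd V_t=\big(\EE[V_t\mid X_t]-V_t\big)\dd t+\sqrt{2\kappa}\dd B_t
\end{equation}
on $\T^3\times\R^3$, with this initial law, has two weak solutions with different time marginals.
\end{corollary}

\begin{remark}
Theorem \ref{thm} is consistent with the hydrodynamic limit of \cite{CKS}, which does not use uniqueness of the kinetic solutions, and it does not extend that limit. The construction needs three space directions, a point of vacuum and unbounded velocities. Nothing is claimed in dimensions one and two, or for data whose density is bounded below.
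\end{remark}

Let us place the theorem among earlier results. The known uniqueness theorems for such equations avoid vacuum or weaken the interaction. Choi \cite{Choi} proved global well-posedness for the local alignment equation near a Maxwellian. For regular nonlocal communication kernels, Shvydkoy \cite{Shv} proved instant regularization for large data and uniqueness for non-vacuous data. For the BGK equation, the uniqueness theorem of Perthame and Pulvirenti \cite{PP} assumes a lower bound on the density. Bossy, Jabir and Talay \cite{BJT} proved weak well-posedness for conditional McKean equations with a bounded interaction kernel. The kernel in \eqref{SDE} is linear, and Corollary \ref{cor} shows that uniqueness then fails.

In the negative direction, the recent preprints \cite{OA1,OA2} prove non-uniqueness for the hard-sphere Boltzmann equation, with data of finite mass, energy and entropy. The idea of producing two solutions through infinitely many ever smaller collisions is due to Bressan and Nguyen \cite{BN}, who used it for sticky point particles. An alternation between even and odd scales was used by Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations. We use both ideas. We are not aware of an earlier example of non-uniqueness for \eqref{main}, with or without diffusion.

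\subsubsection*{Proof strategy for Theorem \ref{thm}}

The datum is $F+\sum_ng_n$, where the packets $g_n$ accumulate at the origin. Packet $n+1$ passes through packet $n$ at a time $T_n$, and $T_n\to0$.

\medskip
$\bullet$ {\bf A switch.} A fast, locally dominant pulse of length $\ell$ changes the velocity of the particles it crosses by an amount comparable to $\ell/\tau$. After a time $T$ these particles are displaced by about $\ell T/\tau$. This exceeds the thermal displacement $T^{3/2}$ when $\ell\gg\sqrt T$. We give the packets the shape of combs, with teeth on the scale of this displacement. An undisturbed packet $n$ meets the teeth of packet $n-1$ and deflects it. A deflected packet $n$ passes through the gaps. Thus packet $n$ is deflected exactly when packet $n+1$ is not. Truncating the chain at even and at odd levels gives the two solutions.

\medskip
$\bullet$ {\bf Smoothness of the datum.} A pulse must cover its target only in the two directions transverse to the collision. We let the direction of collision run cyclically through the three axes, so that all sizes can tend to zero. Each packet focuses just before it acts. It can therefore be locally denser than its target while being much lighter. The masses then decay faster than any power of the length scales, and the datum is smooth.

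\medskip
$\bullet$ {\bf Estimates without stability.} We have no stability estimate for \eqref{main} during a collision, and no pointwise bound on $u$. We use only first moments along stochastic trajectories and the maximum principle for each packet. The key point, in Lemma \ref{lem:on}, is that a packet starts at the maximal value allowed by the maximum principle. Hence the total size of the holes that can open in it is bounded \emph{linearly} by its mean deviation from free transport. As a result, errors grow by only an absolute factor from one packet to the next.

\subsection{Organization of the paper}
Section \ref{sec:data} introduces labelled solutions and constructs the datum. Section \ref{sec:motion} reduces the motion of each packet to a single impulse. Section \ref{sec:switch} establishes the switching mechanism and proves the main results. Appendix \ref{app} contains the existence and compactness arguments.

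\section{Construction of the initial data}\label{sec:data}

The change of unknown $\tilde f(t,x,v)=\tau^{-3}f(\tau t,x,v/\tau)$ replaces $(\tau,\kappa,\lambda)$ by $(1,\tau^2\kappa,\tau^2\lambda)$, and it preserves the form of \eqref{F}. We therefore assume from now on that $\tau=1$.

\subsection{Preliminaries on labelled solutions}

We need two complements to the existence theorem of \cite{CKS}. Both are proved in Appendix \ref{app}.

\begin{proposition}\label{prop:label}
Let $f_0=\sum_mf_{m,0}$ be a finite sum of nonnegative functions in $\mathcal S$, with $f_0\not\equiv0$. There is an entropy solution $f$ with datum $f_0$ which has the following properties.
\begin{enumerate}
\item[(i)] $\|f(t)\|_{L^\infty}\le e^{3t}\|f_0\|_{L^\infty}$ for all $t$, and $|E|\le E_*$ on $[0,T_*]\times\T^3$. The constants $E_*,T_*>0$ depend only on $\kappa$, $\lambda$ and upper bounds for $\|f_0\|_{L^\infty}$ and $\iint\langle v\rangle^7f_0$.
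\item[(ii)] $f=\sum_mf_m$, where each $f_m\ge0$ is weakly continuous in time and satisfies
\begin{equation}\label{lin}
\partial_tf_m+v\cdot\nabla_xf_m+\nabla_v\cdot\big((u+E-v)f_m\big)=\kappa\Delta_vf_m,\qquad f_m(0)=f_{m,0},
\end{equation}
\begin{equation}\label{max}
\|f_m(t)\|_{L^\infty}\le e^{3t}\|f_{m,0}\|_{L^\infty}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:stab}
Let $f^N$ be entropy solutions with $\sup_N\|f^N(t)\|_{L^\infty}\le Ce^{3t}$, whose data converge in $\mathcal S$ to $f_0\not\equiv0$. Then a subsequence converges, weakly in $L^1$ at every time, to an entropy solution with datum $f_0$.
\end{proposition}

We also use the superposition principle \cite[Theorem 2.5]{Tre}. It states that a narrowly continuous curve of probability measures which solves a Fokker--Planck equation, with coefficients integrable against the curve, is the family of time marginals of a solution to the associated martingale problem. We apply it to \eqref{lin}, after embedding the torus in Euclidean space. For each label $m$ of mass $\mu_m>0$, it gives a law $\PP_m$ on paths over $[0,T_*]$ such that
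\begin{equation}\label{path}
\dd X_t=V_t\dd t,\qquad\dd V_t=\big(u(t,X_t)-V_t+E(t,X_t)\big)\dd t+\sqrt{2\kappa}\dd B_t,\qquad (X_t,V_t)\sim f_m(t)/\mu_m .
\end{equation}
A \emph{particle} is a path together with its label. The \emph{mass} of a set of particles is its measure under $\sum_m\mu_m\PP_m$. Every measurable set of particles has a phase-space density, which is at most $f$. We write $\rho_m=\int f_m\dd v$, and use the same convention for other densities.

\subsection{Scales and packets}

Let $q\ge40$ be an absolute constant, to be fixed in Section \ref{sec:switch}. For $n\in\Z$ put $\e_n=q^{-n}$ and
\begin{equation}\label{scales}
\begin{gathered}
T_n=\e_n^{100},\qquad A_n=\frac{\e_n}{T_n},\qquad W_n=\e_n^7,\qquad\Sigma_n=\frac{W_n}{T_n},\qquad\ell_n=\e_n^{11},\\
\sigma_n=\frac{\ell_n}{250},\qquad h_n=\sigma_nT_{n-1},\qquad s_n=\frac{100\,W_{n-3}}{A_n},\qquad I_n=[T_n-s_n,T_n+s_n].
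\end{gathered}
\end{equation}
Packet $n+1$ will cross packet $n$ during $I_n$, at relative speed $A_n$, as a pulse of length about $\ell_n$. We use only the indices $n\ge n_0$, where $n_0$ is large and is chosen last.

Throughout, $C$ denotes absolute constants, which are independent of $q$. The symbols $\lesssim$, $\approx$ and $O(\cdot)$ allow constants that depend on $q,\kappa,\lambda$ and $F$, but not on $n$, on $n_0$, or on the truncation level $N$ below. Thus neighbouring scales are comparable in the sense of $\approx$, and a quantity which is $O(\e_n)$ is smaller than any given constant. We note that
\begin{equation}\label{ratios}
\Sigma_n=\e_n^6A_n,\qquad s_n\approx\e_n^6T_n,\qquad\Sigma_ns_n\approx\e_n^2\ell_n .
\end{equation}

Let $e_1,e_2,e_3$ be the standard basis, extended by $e_{j+3}=e_j$. For a vector $y$ we write $y_j=y\cdot e_j$. The centre of packet $n$ follows the line
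\[
a^n(t)=\sum_{k\ge n}\e_ke_k+tc^n,\qquad c^n=\sum_{k=n_0}^{n-1}A_ke_k .
\]
Hence
\begin{equation}\label{centres}
c^{n+1}-c^n=A_ne_n,\qquad a^{n+1}(t)-a^n(t)=A_n(t-T_n)e_n .
\end{equation}

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $P=1500$ and $\dP(z)=\operatorname{dist}(z,P\Z)$. With $y=x-a^n(0)$ and $w=v-c^n$, we attach to packet $n$ the eight coordinates
\begin{align*}
z_1&=\frac{y_{n-1}+T_{n-1}w_{n-1}}{\ell_{n-1}},& z_2&=\frac{w_{n-1}}{\Sigma_{n-1}},\\
z_3&=\frac{y_n}{40W_{n-3}},& z_4&=\frac1{14}\dP\Big(\frac{y_n}{h_n}\Big),& z_5&=\frac{w_n}{\sigma_n},\\
z_6&=\frac{y_{n+1}}{8W_{n-2}},& z_7&=\dP\Big(\frac{y_{n+1}}{h_{n+1}}\Big),& z_8&=\frac{w_{n+1}}{\sigma_{n+1}},
\end{align*}
and we set
\[
g_n=b_n\prod_{i=1}^8\chi(z_i),\qquad\psi_n=\prod_{i=1}^8\chi(2z_i).
\]
Thus $g_n=b_n=\|g_n\|_{L^\infty}$ on the support of $\psi_n$. In the direction $e_{n-1}$, the packet focuses at time $T_{n-1}$. In the direction $e_n$ it is a comb with wide teeth, which packet $n+1$ may shift. In the direction $e_{n+1}$ it is a comb with narrow teeth, placed inside the wide teeth of packet $n+1$.

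The amplitudes are defined by $b_0=1$ and
\begin{equation}\label{br}
r_n:=2000\,b_n\,\ell_n\sigma_{n+1}\frac{\ell_{n-1}}{T_{n-1}},\qquad b_{n+1}\Sigma_n\sigma_{n+1}\sigma_{n+2}=8P\,r_n .
\end{equation}
The number $r_n$ will be an upper bound for the density of packet $n$ during $I_n$.

\begin{lemma}\label{lem:packets}
Let $\mu_n=\iint g_n$. For large $n$,
\begin{equation}\label{mass}
\frac{\mu_{n+1}}{\mu_n}\approx\e_n^4,\qquad s_nA_n\frac{\mu_{n+1}}{\mu_n}\le C\ell_n,\qquad\log\mu_n=-2n^2\log q+O(n).
\end{equation}
The function $g_n$ is supported in $\{|x-a^n(0)|\lesssim\e_n^7,\ |v|\le2A_{n-1}\}$. The series $\sum_{n\ge n_0}g_n$ converges in $\mathcal S$, and its sum tends to zero in $\mathcal S$ as $n_0\to\infty$.
\end{lemma}

\begin{proof}
The periods of the combs are much smaller than their widths. So, up to absolute factors,
\[
\mu_n\ \text{ equals }\ b_n(\ell_{n-1}\Sigma_{n-1})(W_{n-3}\sigma_n)(W_{n-2}\sigma_{n+1}).
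\]
By \eqref{br}, again up to absolute factors, $\mu_n$ equals $r_nW_{n-1}W_{n-2}W_{n-3}$ and $\mu_{n+1}$ equals $r_n\ell_nW_{n-1}W_{n-2}$. This gives \eqref{mass}, and also $\log b_n=-2n^2\log q+O(n)$. The statement on the support is immediate. Each derivative of $g_n$, and each power of $|v|$, costs a factor $O(\e_n^{-111})$, whereas $b_n$ decays faster than every power of $\e_n$.
\end{proof}

We define
\[
f_0=F+\sum_{n\ge n_0}g_n,\qquad f_0^N=F+\sum_{n=n_0}^Ng_n .
\]

\section{Motion of a single packet}\label{sec:motion}

In this section $N\ge n_0$ is fixed, and $f$ is the solution with datum $f_0^N$ given by Proposition \ref{prop:label}. The labels are $n_0,\dots,N$, together with one label for $F$. Labels outside this range are understood to be absent. The constants $E_*$ and $T_*$ are uniform in $N$ and in large $n_0$. We may assume that $2T_{n_0-1}\le T_*$ and $e^{3T_*}\le2$.

\subsection{Control of velocity tails}

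For $R>0$ let $\phi_R(v)=\log(1+e^{\langle v\rangle-R})$. This function is convex, and it satisfies
\[
(|v|-R)_+\le\phi_R\le e^{\langle v\rangle-R},\qquad|\nabla\phi_R|\le\min(1,\phi_R),\qquad\Delta\phi_R\le4\min(1,\phi_R).
\]
By convexity, $\nabla\phi_R(v)\cdot(u-v)\le\phi_R(u)$. By Jensen's inequality, $\rho\,\phi_R(u)\le\int\phi_Rf\dd v$. It\^o's formula therefore gives, for every set $J$ of labels and $t\le T_*$,
\begin{equation}\label{ito}
\sum_{m\in J}\iint\phi_Rf_m(t)\le\sum_{m\in J}\iint\phi_Rf_{m,0}+(1+E_*+4\kappa)\int_0^t\iint\phi_Rf(s)\dd s .
\end{equation}

\begin{lemma}\label{lem:tail}
For $k>n_0$ let $R_k=4A_{k-2}$. Then $\iint\phi_{R_k}f(t)\lesssim\mu_kA_k$ for $t\le T_*$.
\end{lemma}

\begin{proof}
By \eqref{ito} and Gr\"onwall's lemma, it suffices to treat $t=0$. The function $F$ and the packets $m<k$ contribute $O(e^{-cR_k})$ for some $c>0$. This is $O(\mu_k)$ by \eqref{mass}, because $R_k$ grows exponentially in $k$. The other packets contribute $O(\sum_{m\ge k}\mu_mA_{m-1})=O(\mu_kA_k)$.
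\end{proof}

\subsection{Regular particles and debris}

Fix $n$ with $n_0\le n\le N$, and write
\[
\e=\e_n,\qquad\ell=\ell_n,\qquad A=A_n,\qquad\bar T=2T_{n-1},\qquad R=R_{n+4}\approx A .
\]
Note that $A\bar T\approx\e$. For a particle with label $m\ge n_0$, lifted to $\R^3$, we put
\[
\xi(t)=X_t-a^m(t),\qquad w(t)=V_t-c^m,\qquad D(t)=V_t-V_0 .
\]
At \emph{stage $n$} we divide the particles into three classes.
\begin{itemize}
\item A particle is \emph{regular} if its label lies in $\{n-1,\dots,n+3\}$ and $\bar T\sup_{[0,\bar T]}|D|\le\e^{20}$.
\item A particle is \emph{remote} if it comes from $F$ or has a label $m\le n-2$, and it stays outside the ball $\mathcal B=\{|x|\le4\e_{n-1}\}$ up to time $\bar T$.
\item All other particles are \emph{debris}.
\end{itemize}
Let $f_m^{\rm r}$ be the density of the regular particles with label $m$, and let $f^{\rm d}$ be the density of the debris. Regular particles have speed at most $R$ up to time $\bar T$.

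\begin{lemma}\label{lem:debris}
We have $\PP_n(\text{not regular})\lesssim\e^{81}$ and
\begin{equation}\label{debris}
\iint(A+|v|)f^{\rm d}(t)\lesssim\e^{16}\mu_nA\qquad\text{for }t\le\bar T .
\end{equation}
\end{lemma}

\begin{proof}
We first bound the mass of the debris. The labels $m\ge n+4$ have total mass $O(\e^{16}\mu_n)$, by \eqref{mass}.

Next let $n-1\le m\le n+3$. By Jensen's inequality and Lemma \ref{lem:tail},
\[
\mu_m\EE_m\big(|u(t,X_t)|+|V_t|\big)\le2R\mu_m+2\iint\phi_Rf\lesssim A\mu_m .
\]
Hence \eqref{path} gives $\EE_m\sup_{[0,\bar T]}|D|\lesssim A\bar T+\bar T^{1/2}\lesssim\e$. By Markov's inequality, $\PP_m(\text{not regular})\lesssim\bar T\e^{-19}\lesssim\e^{81}$. These labels therefore contribute a mass $O(\e^{81}\mu_{n-1})=O(\e^{77}\mu_n)$.

Finally, let $J$ consist of the label of $F$ and the labels $m\le n-2$. The particles of these packets start in $\{|x|\ge\e_{n-2}/2\}$. By \eqref{F}, so do those of $F$, apart from a mass $O(e^{-1/\e_{n-2}})=O(\e^{16}\mu_n)$. Since $q\ge40$, a particle which starts there and reaches $\mathcal B$ travels a distance of at least $16\e_{n-1}=8A_{n-1}\bar T$. As $R_{n+1}=4A_{n-1}$, it satisfies
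\[
\int_0^{\bar T}\phi_{R_{n+1}}(V_t)\dd t\ge4A_{n-1}\bar T .
\]
On the other hand, \eqref{ito} and Lemma \ref{lem:tail} give, for $t\le\bar T$,
\[
\sum_{m\in J}\iint\phi_{R_{n+1}}f_m(t)\lesssim e^{-cR_{n+1}}+\bar T\mu_{n+1}A\lesssim\bar T\mu_{n+1}A .
\]
So the mass of such particles is $O(\bar T\mu_{n+1})$.

The debris thus has mass $O(\e^{16}\mu_n)$. To obtain \eqref{debris}, use $|v|\le R+\phi_R(v)$ and Lemma \ref{lem:tail}.
\end{proof}

Up to time $\bar T$, a regular particle stays within $\e^{20}$ of its free trajectory. If its label is $m$, the definition of $g_m$ gives
\begin{equation}\label{velbox}
|w_m|+|w_{m+1}|\lesssim\e^{20}/\bar T,\qquad|w_{m-1}|\le3\Sigma_{m-1},
\end{equation}
\begin{equation}\label{posbox}
|\xi_m|\le81W_{m-3},\qquad|\xi_{m+1}|\le17W_{m-2},\qquad|\xi_{m-1}|\le2.1\,\ell_{m-1}+2\Sigma_{m-1}|t-T_{m-1}| .
\end{equation}
In particular, $|\xi|\lesssim\e^7$.

\begin{lemma}\label{lem:meet}
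Suppose that a regular particle with label $n$ has, at a time $t\le\bar T$, the same position as a regular or remote particle with another label. Then the second particle is regular. Moreover, either its label is $n+1$ and $t\in I_n$, or its label is $n-1$ and $t\in I_{n-1}$.
\end{lemma}

\begin{proof}
Since $|a^n(t)|\le3\e_{n-1}$, the first particle lies in $\mathcal B$. So the second one is not remote. All regular particles lie within $O(\e)$ of the origin, so we may compare their lifted positions.

Let $m\in\{n+2,n+3\}$. By \eqref{centres}, the components of $a^m(t)-a^n(t)$ along $e_n$ and $e_{n+1}$ are $A_n(t-T_n)$ and $A_{n+1}(t-T_{n+1})$. At least one of them has modulus $\gtrsim\e$, which excludes a meeting.

Suppose now that regular particles with labels $k$ and $k+1$ meet, where $k\in\{n-1,n\}$. By \eqref{centres} and \eqref{posbox},
\[
A_k|t-T_k|\le81W_{k-3}+2.1\,\ell_k+2\Sigma_k|t-T_k| .
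\]
Since $\Sigma_k=\e_k^6A_k$, this implies $t\in I_k$.
\end{proof}

\subsection{Reduction to a single impulse}

For a regular particle with label $n$, define
\[
K(t)=A\int_0^t\frac{\rho^{\rm r}_{n+1}}{\rho}(s,X_s)\dd s .
\]
This is the impulse received from packet $n+1$. It vanishes if $n=N$. By Lemma \ref{lem:meet}, $K$ increases only during $I_n$. We write $K_\infty$ for its final value.

\begin{lemma}\label{lem:reduce}
There is a random variable $\mathcal N\ge0$ with $\EE_n[\one_{\rm regular}\,\mathcal N]\lesssim\e^6\ell$ such that every regular particle with label $n$ satisfies $K_\infty\le5\ell$ and, for $t\le\bar T$,
\begin{equation}\label{reduce}
|D_n(t)-K(t)|\le\mathcal N+O(\e^6\ell),\qquad|D_{n+1}(t)|\le\mathcal N+O(\e^2\ell).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma_n\bar T\lesssim\e^{111}$, the position of the particle relative to the centre of packet $n+1$ satisfies
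\begin{equation}\label{sweep}
\big(X_t-a^{n+1}(t)\big)\cdot e_n=\xi_n(0)-A(t-T_n)+O(\e^{20}).
\end{equation}
By \eqref{posbox} and \eqref{ratios}, $K$ increases only while this quantity has modulus at most $2.2\,\ell$. That happens for a total time of at most $5\ell/A$. Hence $K_\infty\le5\ell$.

By Lemma \ref{lem:meet}, along the particle we have
\[
u(t,X_t)-V_t=\sum_{m=n-1}^{n+1}\frac1\rho\int(v-V_t)f_m^{\rm r}\dd v+\frac1\rho\int(v-V_t)f^{\rm d}\dd v .
\]
We collect the last term, the field and the noise in
\[
\mathcal N=\int_0^{\bar T}\frac1\rho\int(|v|+R)f^{\rm d}(t,X_t,v)\dd v\dd t+E_*\bar T+\sqrt{2\kappa}\sup_{[0,\bar T]}|B| .
\]
Since $\rho_n\le\rho$, estimate \eqref{debris} gives $\EE_n\mathcal N\lesssim\e^{16}A\bar T+\bar T^{1/2}\lesssim\e^{17}=\e^6\ell$.

The three remaining terms are averages of $v-V_t$ with total weight at most one. We bound their components along $e_n$ and $e_{n+1}$ by \eqref{centres} and \eqref{velbox}, recalling that $e_{n-2}=e_{n+1}$.
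\begin{itemize}
\item For $m=n$, both components of $v-V_t$ are $O(\e^{20}/\bar T)$.
\item For $m=n+1$, the component along $e_n$ is $A(1+O(\e^6))$, and the one along $e_{n+1}$ is $O(\e^{20}/\bar T)$.
\item For $m=n-1$, the component along $e_n$ is $O(\e^{20}/\bar T)$. The one along $e_{n+1}$ is $O(\Sigma_n)$, but this term acts only during $I_{n-1}$, and $\Sigma_ns_{n-1}\lesssim\e^2\ell$.
\end{itemize}
Integrating in time and using $K_\infty\le5\ell$, we obtain \eqref{reduce}.
\end{proof}

We call a particle with label $n$ \emph{good} if it is regular and $\mathcal N\le\sigma_{n+1}/2$. By Lemmas \ref{lem:debris} and \ref{lem:reduce},
\begin{equation}\label{good}
\PP_n(\text{not good})\lesssim\e^6,
\end{equation}
and good particles satisfy
\begin{equation}\label{gooddev}
|D_n(t)-K(t)|\le\sigma_{n+1},\qquad|D_{n+1}(t)|\le\sigma_{n+1}\qquad\text{for }t\le\bar T .
\end{equation}

\begin{lemma}\label{lem:good}
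Let $t\in I_n$. Every good particle satisfies
\begin{equation}\label{lane}
\dP(\xi_{n+1}/h_{n+1})\le6,\qquad|\xi_{n+1}|\le17W_{n-2},\qquad|\xi_{n-1}|\le3W_{n-1}.
\end{equation}
Moreover, the spatial density of the good particles is at most $r_n$.
\end{lemma}

\begin{proof}
Initially $\dP(\xi_{n+1}/h_{n+1})\le2$. Afterwards $|w_{n+1}|\le3\sigma_{n+1}$, and $t\sigma_{n+1}\le1.01\,h_{n+1}$. This proves the first bound. The other two follow from \eqref{posbox}.

A good particle located at $(t,x)$ has
\[
|w_n|\le6\ell_n,\qquad|w_{n+1}|\le3\sigma_{n+1},\qquad|\xi_{n-1}+(T_{n-1}-t)w_{n-1}|\le3\ell_{n-1}.
\]
Since $t\le T_{n-1}/2$, these velocities form a set of volume at most $864\,\ell_n\sigma_{n+1}\ell_{n-1}/T_{n-1}$. By \eqref{max} we have $f_n\le2b_n$, and \eqref{br} gives the bound on the density.
\end{proof}

\section{The switching mechanism}\label{sec:switch}

We keep the notation of Section \ref{sec:motion}. Let $\eta>0$. We say that packet $n$ is \emph{$\eta$-aligned} if
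\[
\EE_n\min\Big\{1,\ \sigma_n^{-1}\sup_{[0,2T_{n-1}]}|D_n|\Big\}\le\eta .
\]
We say that it is \emph{$\eta$-deflected} if, with $\PP_n$-probability at least $1-\eta$,
\begin{equation}\label{defl}
D_n(2T_n)\ge40\sigma_n\qquad\text{and}\qquad\dP(\xi_n(t)/h_n)>6\quad\text{for all }t\in I_{n-1}.
\end{equation}
In the next two lemmas it is essential that the constant $L$ is independent of $q$.

\subsection{A deflected packet misses the next one}

\begin{lemma}\label{lem:off}
Packet $N$ is $\e_N$-aligned. There is an absolute constant $L$ such that, if $n<N$ and packet $n+1$ is $\eta$-deflected, then packet $n$ is $(L\eta+\e_n)$-aligned.
\end{lemma}

\begin{proof}
By \eqref{reduce} and \eqref{good},
\[
\EE_n\min\Big\{1,\ \sigma_n^{-1}\sup_{[0,\bar T]}|D_n|\Big\}\le\sigma_n^{-1}\EE_n[\one_{\rm good}K_\infty]+O(\e^6).
\]
For $n=N$ we have $K=0$, which proves the first claim.

Let $n<N$. The centres $a^n$ and $a^{n+1}$ have the same component along $e_{n+1}$. So, by \eqref{lane}, a regular particle with label $n+1$ can meet a good particle with label $n$ during $I_n$ only if it violates the second condition of \eqref{defl} for packet $n+1$. Such particles have mass at most $\eta\mu_{n+1}$. Since $\rho_n\le\rho$, it follows from \eqref{mass} that
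\[
\EE_n[\one_{\rm good}K_\infty]\le\frac A{\mu_n}\cdot2s_n\cdot\eta\mu_{n+1}\le C\eta\ell .
\]
As $\ell=250\sigma_n$, the lemma follows.
\end{proof}

\subsection{An aligned packet deflects the next one}

\begin{lemma}\label{lem:on}
There is an absolute constant $L$ such that, if $n<N$ and packet $n+1$ is $\eta$-aligned, then packet $n$ is $(L\eta+\e_n)$-deflected.
\end{lemma}

\begin{proof}
\textbf{Step I: Holes in packet $n+1$.} Write $\psi=\psi_{n+1}$ and $b=b_{n+1}$. For $t\in I_n$ define
\[
\delta(t,x)=\int\psi(x-tv,v)\big(e^{3t}b-f_{n+1}(t,x,v)\big)\dd v .
\]
The integrand is nonnegative by \eqref{max}, and
\begin{equation}\label{lower}
\rho_{n+1}(t,x)\ge b\int\psi(x-tv,v)\dd v-\delta(t,x).
\end{equation}
Since $g_{n+1}=b$ on the support of $\psi$, we have $b\iint\psi=\mu_{n+1}\EE_{n+1}\psi(X_0,V_0)$. Therefore
\[
\int\delta(t,x)\dd x\le\mu_{n+1}\Big(e^{3t}-1+\EE_{n+1}\big|\psi(X_t-tV_t,V_t)-\psi(X_0,V_0)\big|\Big).
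\]

We estimate the expectation using Section \ref{sec:motion} at stage $n+1$, whose time horizon is $2T_n$. Particles that are not regular at that stage contribute $O(\e^{81})$. For the others, the identity
\[
X_t-tV_t-X_0=\int_0^tD(s)\dd s-tD(t)
\]
gives the following bounds on the changes in the coordinates of packet $n+1$. All suprema are over $[0,2T_n]$.
\begin{itemize}
\item $z_1,z_2,z_3$ and $z_6$ change by $O(\e^9)$, by regularity.
\item $z_7$ and $z_8$ change by $O(\sup|D_{n+2}|/\ell)$. By \eqref{reduce}, this has expectation $O(\e^2)$ on the regular set.
\item $z_4$ and $z_5$ change by at most $C\sup|D_{n+1}|/\sigma_{n+1}$, because $h_{n+1}=\sigma_{n+1}T_n$.
\end{itemize}
As a function of $(z_1,\dots,z_8)$, $\psi$ takes values in $[0,1]$ and has an absolute Lipschitz constant. Since packet $n+1$ is $\eta$-aligned, we conclude that
\begin{equation}\label{holes}
\int\delta(t,x)\dd x\le\big(C\eta+O(\e^2)\big)\mu_{n+1}\qquad\text{for }t\in I_n .
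\end{equation}

\medskip
\textbf{Step II: The core of the pulse.} For $t\in I_n$, let $Q(t)$ be the set of points $x$ such that $\zeta=x-a^{n+1}(t)$ satisfies
\[
|\zeta_n|\le\ell/4,\qquad\dP(\zeta_{n+1}/h_{n+1})\le6,\qquad|\zeta_{n+1}|\le17W_{n-2},\qquad|\zeta_{n+2}|\le3W_{n-1}.
\]
Let $x\in Q(t)$, and let $w=v-c^{n+1}$ satisfy
\[
|w_n|\le\Sigma_n/2,\qquad|w_{n+1}|\le\sigma_{n+1}/2,\qquad|w_{n+2}|\le\sigma_{n+2}/2 .
\]
We evaluate the coordinates of packet $n+1$ at $(x-tv,v)$, so that $y=\zeta-tw$. All of them except $z_7$ have modulus at most $1/2$. For $z_1$ this uses $\Sigma_ns_n\le\ell/2$, and for $z_4$ it uses $t|w_{n+1}|\le h_{n+1}$. As $w_{n+2}$ varies, $y_{n+2}/h_{n+2}$ runs through an interval of length $t/T_{n+1}\ge2P$. So $z_7\le1/2$ for a proportion at least $1/(2P)$ of its values. By \eqref{br} and \eqref{lower},
\begin{equation}\label{core}
\rho_{n+1}(t,x)\ge\frac{b\,\Sigma_n\sigma_{n+1}\sigma_{n+2}}{2P}-\delta(t,x)=4r_n-\delta(t,x)\qquad\text{on }Q(t).
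\end{equation}
By \eqref{sweep} and \eqref{lane}, every good particle with label $n$ lies in $Q(t)$ for a total time of at least $0.45\,\ell/A$ during $I_n$. Here we use that $|\xi_n(0)|\le80W_{n-3}$, while $As_n=100W_{n-3}$.

\medskip
\textbf{Step III: A lower bound for the impulse.} Let $\rho^{\rm b}$ be the density of the particles with label $n$ that are not good, and set
\[
Z(t)=\{x:\ \delta+\rho^{\rm d}+\rho^{\rm b}>r_n\}.
\]
By \eqref{holes}, \eqref{debris}, \eqref{good} and the relation $\e^6\mu_n\lesssim\e^2\mu_{n+1}$,
\[
r_n|Z(t)|\le\big(C\eta+O(\e^2)\big)\mu_{n+1}.
\]
The good particles have density at most $r_n$. Hence, by \eqref{mass},
\[
\EE_n\Big[\one_{\rm good}\int_{I_n}\one_{Z(t)}(X_t)\dd t\Big]\le\frac{2s_n\mu_{n+1}}{\mu_n}\big(C\eta+O(\e^2)\big)\le\big(C\eta+O(\e^2)\big)\frac\ell A .
\]
Thus, with probability at least $1-C\eta-O(\e^2)$, the particle is good and spends a time of at most $0.05\,\ell/A$ in $Z(t)$ during $I_n$.

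Suppose that a good particle lies in $Q(t)\setminus Z(t)$. At its position, Lemma \ref{lem:meet} gives $\rho=\rho^{\rm r}_{n+1}+\rho^{\rm r}_n+\rho^{\rm d}$. By \eqref{core} and Lemma \ref{lem:good},
\[
\rho^{\rm r}_{n+1}\ge4r_n-\delta-\rho^{\rm d}\ge3r_n,\qquad\rho^{\rm r}_n+\rho^{\rm d}\le r_n+\rho^{\rm b}+\rho^{\rm d}\le2r_n .
\]
So $\rho^{\rm r}_{n+1}/\rho\ge1/2$ there. With the probability just stated, we obtain $K_\infty\ge\ell/5$. Together with Lemma \ref{lem:reduce}, this reads
\begin{equation}\label{kick}
50\,\sigma_n\le K_\infty\le1250\,\sigma_n .
\end{equation}

\medskip
\textbf{Step IV: The displacement.} Consider a good particle which satisfies \eqref{kick}. By \eqref{gooddev}, $D_n(2T_n)\ge49\sigma_n$. For $t\in I_{n-1}$ we have
\[
\xi_n(t)=\xi_n(0)+\int_0^tK\dd s+\Big(tw_n(0)+\int_0^t(D_n-K)\dd s\Big).
\]
The first term lies within $28h_n$ of $Ph_n\Z$. The second lies in $[(t-2T_n)K_\infty,\,tK_\infty]\subset[49h_n,1263h_n]$. The third has modulus at most $4h_n$. So $\xi_n(t)/h_n\in P\Z+[17,1295]$. Since $P=1500$, this proves \eqref{defl}.
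\end{proof}

\subsection{Proof of Theorem \ref{thm} and Corollary \ref{cor}}

Let $L$ be the larger of the constants in Lemmas \ref{lem:off} and \ref{lem:on}. We fix $q\ge\max(40,2L)$, and then take $n_0$ large. Since $2L\e_{n+1}+\e_n\le2\e_n$, downward induction from $n=N$ shows that, for $n_0\le n\le N$,
\begin{equation}\label{parity}
\text{packet $n$ is $2\e_n$-aligned if $N-n$ is even, and $2\e_n$-deflected if $N-n$ is odd.}
\end{equation}

We now express \eqref{parity} in terms of the solution $f^N$ with datum $f_0^N$, without reference to labels. Let
\[
\varphi_n(x,v)=\chi\Big(\frac{|x-a^n(2T_n)|}{\e_n^3}\Big)\,\chi\Big(\frac{(v-c^n)\cdot e_n}{3\sigma_n}\Big).
\]
This function does not depend on $N$. Consider stage $n$ at time $2T_n$. The first factor equals $1$ for the regular particles with label $n$. It vanishes for remote particles. It also vanishes for the other regular particles, whose centres are at distance $\gtrsim\e_n$ by \eqref{centres}. The second factor equals $1$ if $|D_n|\le\sigma_n$, and it vanishes if $D_n\ge40\sigma_n$. Hence Lemma \ref{lem:debris} and \eqref{parity} give
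\begin{equation}\label{test}
\frac1{\mu_n}\iint\varphi_nf^N(2T_n)\dd x\dd v\ \begin{cases}\ge1-3\e_n&\text{if $N-n$ is even},\\ \le3\e_n&\text{if $N-n$ is odd}.\end{cases}
\end{equation}

By Lemma \ref{lem:packets}, $f_0^N\to f_0$ in $\mathcal S$. We apply Proposition \ref{prop:stab} once to the even and once to the odd values of $N-n_0$. This gives entropy solutions $f^+$ and $f^-$, both with datum $f_0$. Passing to the limit in \eqref{test},
\[
\Big|\iint\varphi_n\,(f^+-f^-)(2T_n)\dd x\dd v\Big|\ge(1-6\e_n)\mu_n\qquad\text{for every }n\ge n_0 .
\]
So the two solutions differ at the times $2T_n\to0$. By Lemma \ref{lem:packets}, $f_0$ lies in any given neighbourhood of $F$ once $n_0$ is large.

If $F=0$, then $\|f_0\|_{L^1}=(1+O(\e_{n_0}^4))\mu_{n_0}$. The two solutions have the same mass, and $0\le\varphi_{n_0}\le1$. Hence their $L^1$ distance at time $2T_{n_0}$ is at least $2(1-6\e_{n_0})\mu_{n_0}$. This completes the proof of Theorem \ref{thm}.

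For Corollary \ref{cor}(i), observe that the nonnegative functions in $C_c^\infty((\T^3\setminus\{0\})\times\R^3)$ satisfy \eqref{F} and are dense in the stated class. For (ii), take $\lambda=0$ and $\tau=1$. The equation is then homogeneous of degree one in $f$, so we may normalize the mass. The superposition principle, applied to $f^+$ and $f^-$, gives two solutions of \eqref{path} with $E=0$ and $u(t,X_t)=\EE[V_t\mid X_t]$. \qed

\appendix
\section{Labelled solutions and weak stability}\label{app}

We first isolate the limit in the alignment term.

\begin{lemma}\label{lem:product}
Let $f^k\ge0$ be bounded in $L^\infty(0,T;L^\infty\cap L^1((1+|v|^2)\dd x\dd v))$, with densities $\rho^k\to\rho$ in $L^1$ and almost everywhere. Let $U^k(t,x)$ satisfy $|U^k|\le|u_{f^k}|$, where $u_{f^k}$ is the bulk velocity of $f^k$, and suppose that $U^k\to u$ almost everywhere on $\{\rho>0\}$. If $0\le p^k\le f^k$ and $p^k\rightharpoonup p$ weakly$^*$ in $L^\infty$, then $U^kp^k\to up$ in distributions.
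\end{lemma}

\begin{proof}
Let $\Gamma_M$ be the projection onto the ball of radius $M$. Then
\[
\iiint|U^k-\Gamma_MU^k|\,p^k\le\frac1M\iint\rho^k|u_{f^k}|^2\le\frac1M\iiint|v|^2f^k .
\]
By Fatou's lemma, the same bound holds for the limit. On $\{\rho>0\}$, $\Gamma_MU^k$ converges to $\Gamma_Mu$ boundedly and almost everywhere. On $\{\rho=0\}$, $p^k\to0$ in $L^1$. We let $k\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:label}]
We recall the construction in \cite[Section 3]{CKS}, in which the value of $\lambda$ plays no role. For $\alpha,\delta>0$ it provides solutions $f^{\alpha,\delta}$ of
\begin{equation}\label{reg}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((U^{\alpha,\delta}+E^{\alpha,\delta}-v)f\big)=(\kappa+\delta\one_{\kappa=0})\Delta_vf,\qquad f(0)=e^{-\delta|v|^2}f_0 .
\end{equation}
The field is mollified at scale $\alpha$, before and after solving the Poisson--Boltzmann equation. The drift $U^{\alpha,\delta}$ is a mollification, at scale $\delta$, of
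\[
U^\alpha=\frac{\rho u}{\rho+\alpha(1+|\rho u|)} .
\]
As $\delta\to0$ along a subsequence, the coefficients stay bounded and converge in $L^2_{\rm loc}$, and $f^{\alpha,\delta}$ converges weakly to a solution $f^\alpha$ with drift $U^\alpha$. As $\alpha\to0$ along a subsequence, the second moments stay bounded, the densities and momenta converge in $L^1_{\rm loc}$ and almost everywhere, and the fields converge in $L^2_{\rm loc}$. Moreover $f^\alpha(t)\rightharpoonup f(t)$ for every $t$, where $f$ is an entropy solution.

To prove (ii), let $f_m^{\alpha,\delta}$ solve the linear equation \eqref{reg}, with the same coefficients and with datum $e^{-\delta|v|^2}f_{m,0}$. The coefficients are smooth in $x$, and the $v$-divergence of the drift is $-3$. So these functions are nonnegative, they add up to $f^{\alpha,\delta}$, and they satisfy \eqref{max}. Their fluxes in $v$ are dominated by quantities which are bounded in $L^\infty_tL^1_{x,v}$, so they are weakly equicontinuous in time. We pass to the limit $\delta\to0$ using the strong convergence of the coefficients, and then to the limit $\alpha\to0$ using Lemma \ref{lem:product}. This gives \eqref{lin} and \eqref{max}. The bound on $\|f(t)\|_{L^\infty}$ follows in the same way.

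To bound the field, let $M(t)=\iint\langle v\rangle^7f^\alpha$. It is locally bounded in time, since the coefficients are bounded. By convexity, Jensen's inequality and $|U^\alpha|\le|u_{f^\alpha}|$,
\[
\int(U^\alpha-v)\cdot\nabla\langle v\rangle^7f^\alpha\dd v\le\rho^\alpha\langle U^\alpha\rangle^7-\int\langle v\rangle^7f^\alpha\dd v\le0 .
\]
Hence $M'\le C(\kappa+\|E^\alpha\|_{L^\infty})M$. Solutions of the Poisson--Boltzmann equation satisfy $\|e^\Phi\|_{L^p}\le\|\rho\|_{L^p}$; see \cite[Section 3.1]{CKS}. Elliptic regularity and interpolation therefore give
\[
\|E^\alpha\|_{L^\infty}\le C\lambda\|\rho^\alpha\|_{L^{10/3}}\le C\lambda\|f^\alpha\|_{L^\infty}^{7/10}M^{3/10}.
\]
So $M$ and $\|E^\alpha\|_{L^\infty}$ are bounded on an interval $[0,T_*]$, uniformly in $\alpha$. This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
We follow \cite[Section 3.4]{CKS}. By \eqref{KEI}, the second moments and the $L^2$ norms of the fields $E^N$ are bounded, uniformly in $N$ and $t$. Hence $\rho^N$ is bounded in $L^\infty(0,T;L^{5/3})$, and $(u^N+E^N-v)f^N$ is bounded in $L^2_{\rm loc}$. The equation gives weak equicontinuity in time. So, along a subsequence, $f^N(t)\rightharpoonup f(t)$ in $L^1$ for every $t$.

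By velocity averaging \cite{DLM}, we may assume that $\rho^N$ and $\rho^Nu^N$ converge in $L^1_{\rm loc}$ and almost everywhere. The stability estimate for the Poisson--Boltzmann equation \cite[Section 3.1]{CKS} then gives $E^N\to E$ in $L^2_{\rm loc}$, and Lemma \ref{lem:product} gives $u^Nf^N\to uf$. Thus $f$ solves \eqref{main}.

The free energies of the data converge, and the free energy is lower semicontinuous along the sequence \cite[Section 3.4]{CKS}. The dissipation is a jointly convex function of $f$ and of the flux $\kappa\nabla_vf+(v-u)f$, and both converge in distributions. It is therefore lower semicontinuous as well, and \eqref{KEI} follows. Finally, \eqref{KEI} and the $L^\infty$ bound give the remaining bounds in the definition of an entropy solution.
\end{proof}

\end{document}
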